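\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
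\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\symb}{symb}
\DeclareMathOperator{\Ker}{Ker}

\title[Fano manifolds with fixed VMRT and unbounded depth]{Fano manifolds of Picard number 1 with a fixed variety of minimal rational tangents and unbounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distribution spanned by the varieties of minimal rational tangents (VMRT) of a Fano manifold of Picard number 1. Its symbol algebra is a quotient of a universal Lie algebra, which expresses the isotropy of the VMRT for the Levi tensor. Our main result is that, for the second Veronese image of a hyperquadric, there is no other restriction to any finite order. This variety is the VMRT of Fano manifolds of Picard number 1 and arbitrarily large dimension, whose symbol algebras are truncations of the universal algebra, the positive part of a twisted affine Kac--Moody algebra. Thus the VMRT bounds neither the dimension of the manifold nor the depth of the distribution. We deduce that every positively graded finite-dimensional Lie algebra embeds in such a symbol algebra. We also obtain Fano manifolds of Picard number 1 and arbitrarily large dimension with exactly three lines through a general point.
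\end{abstract}

\maketitle

\section{Introduction}

{\bf Convention}
\begin{itemize}
\item[1.] Varieties are defined over $\C$. A property holds at a general point if it holds on a dense Zariski-open subset.
\item[2.] $\BP W$ is the space of lines through the origin of a vector space $W$. For $S \subset \BP W$, we write $S^+ \subset W \setminus \{0\}$ for the cone over $S$, and $T_\alpha S^+ \subset W$ for the affine tangent space at a smooth point $\alpha \in S$.
\item[3.] Lie algebras are graded by positive integers. For $\fa = \bigoplus_{j \geq 1} \fa_j$, we put $\fa_{\leq s} = \bigoplus_{j \leq s} \fa_j$ and $\fa_{>s} = \bigoplus_{j>s} \fa_j$.
\end{itemize}

\bigskip
When the varieties of minimal rational tangents of a uniruled projective manifold are linearly degenerate, they span a distribution. The Lie brackets of this distribution are a basic tool of the theory (see \cite{HM99}, \cite{Hw01} and \cite{Hw12}). We recall the terms needed to discuss them.

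\begin{definition}\label{d.vmrt}
Let $X$ be a smooth projective variety.
\begin{itemize}
\item[(i)] A {\em family of minimal rational curves} is an irreducible component $\sK$ of the space of rational curves on $X$ whose members through a general point $x$ form a nonempty projective scheme. The closure $\sC_x \subset \BP T_x X$ of the set of their tangent directions is the {\em variety of minimal rational tangents} (abbr. VMRT) at $x$.
\item[(ii)] The linear spans $D_x \subset T_x X$ of the cones $\sC_x^+$ form a distribution $D$ on a Zariski-open subset of $X$. We always regard $\sC_x$ as a subvariety of $\BP D_x$.
\item[(iii)] Let $D^s_x \subset T_x X$ be spanned by the values at $x$ of the iterated Lie brackets of at most $s$ local sections of $D$, with $D^0_x = 0$. For general $x$, the bracket makes
$$\symb_x(D) := \bigoplus_{s \geq 1} D^s_x/D^{s-1}_x$$
a graded Lie algebra generated by $D_x$, called the {\em symbol algebra}. Its highest degree is the {\em depth} of $D$, and the bracket $\wedge^2 D_x \to D^2_x/D_x$ is the {\em Levi tensor}.
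\end{itemize}
\end{definition}

Hwang and Mok found two general restrictions on the symbol algebra.

\begin{theorem}\label{t.HM}
In Definition \ref{d.vmrt}, let $x \in X$ be a general point.
\begin{itemize}
\item[(i)] The Levi tensor vanishes on $\wedge^2 T_\alpha \sC_x^+$ for every smooth point $\alpha \in \sC_x$.
\item[(ii)] If $X$ has Picard number 1, then $D^s_x = T_x X$ for large $s$.
\end{itemize}
\end{theorem}

For (i), see Proposition 9 of \cite{HM98} and Theorem 1.4 of \cite{Hw22}. For (ii), see Section 1.2 of \cite{HM99} or Section 2 of \cite{Hw01}. The consequences of (i) for brackets of all lengths are recorded by the following Lie algebra.

\begin{definition}\label{d.universal}
For a projective variety $S \subset \BP W$ spanning $\BP W$, let $\fm(S)$ be the graded Lie algebra generated by $\fm(S)_1 = W$, subject only to the relations $[u,v]=0$ for $u, v \in T_\alpha S^+$, where $\alpha$ runs over the smooth points of $S$.
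\end{definition}

If $\sC_x \subset \BP D_x$ is isomorphic to $S \subset \BP W$ for general $x$, then Theorem \ref{t.HM} (i) gives a surjection $\fm(S) \to \symb_x(D)$ of graded Lie algebras. Hence
\begin{equation}\label{e.bound}
\dim D^s_x \ \leq \ \min \{ \dim X, \ \dim \fm(S)_{\leq s} \} \quad \mbox{ for all } s \geq 1.
\end{equation}
We say that $D$ has {\em maximal growth} if equality holds for all $s$. In that case the symbol algebra agrees with $\fm(S)$ in all degrees below the depth.

A converse of Theorem \ref{t.HM} (i) was proved by Hwang in \cite{Hw22}, after the contact case in \cite{Hw21}. Given a smooth projective variety $S$ isotropic for a vector-valued 2-form, he constructs minimal rational curves with this VMRT and this Levi tensor on a partial compactification of a metabelian group. He also obtains a projective model, on which the curves are only known to be unbendable. The construction gives no control of the Picard number of this model.

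Most applications of VMRT concern Fano manifolds of Picard number 1, which are far more rigid. The basic examples with $D \neq TX$ are the non-symmetric rational homogeneous spaces $G/P$ associated to a long simple root. For them, $\fm(S)$ is the nilradical of the Lie algebra of $P$ (see \cite{HM02}), and the depth is at most 6. More generally, Theorem \ref{t.HM} bounds $\dim X$ by $\dim \fm(S)$. This leaves the following question, which is of interest when $\fm(S)$ is infinite-dimensional.

\begin{question}\label{q.main}
On a Fano manifold of Picard number 1, are there restrictions on the higher brackets of $D$ beyond Theorem \ref{t.HM}? In particular, is the depth bounded? Is the dimension of the manifold bounded in terms of $\sC_x \subset \BP D_x$?
\end{question}

We show that neither bound holds, and that for one infinite series of varieties $S$ there is no further restriction in any finite degree.

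\begin{definition}\label{d.X}
Fix integers $k \geq r \geq 3$.
\begin{itemize}
\item[(i)] Let $W$ be the space of traceless symmetric $r \times r$ matrices, and let
$$S_r := \{ [v v^T] \mid v \in \C^r \setminus \{0\}, \ v^T v = 0 \} \subset \BP W.$$
This is the second Veronese image of the hyperquadric of dimension $r-2$.
\item[(ii)] Let $V$ be a vector space of dimension $N = 2k+r$ with a nondegenerate symmetric form $q$. Let $A \in \fso(V)$ have $N$ distinct eigenvalues. Define
$$X_A := \{ U \in {\rm Gr}(k,V) \mid q(U,U) = 0 = q(AU,U) \}.$$
\item[(iii)] For $s \geq 1$, put $\ell_s := \binom{r}{2} s + (r-1) \lceil s/2 \rceil$.
\end{itemize}
\end{definition}

Proposition \ref{p.serre} identifies $\fm(S_r)$ with the positive part of a graded affine Kac--Moody algebra of type $A^{(2)}_{r-1}$. In particular, $\dim \fm(S_r)_{\leq s} = \ell_s$. Here is our main result.

\begin{theorem}\label{t.main}
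In Definition \ref{d.X}, the following hold.
\begin{itemize}
\item[(i)] $X_A$ is a rational Fano manifold of dimension $kr$, Picard number 1 and index $r$.
\item[(ii)] The lines on $X_A$ through general points belong to a single family of minimal rational curves. Its VMRT at a general point is isomorphic to $S_r \subset \BP W$.
\item[(iii)] If $k \geq r \binom{r-1}{2}$ and $A$ is general, then $D$ has maximal growth: at a general point $x$,
$$\dim D^s_x = \min \{ kr, \ \ell_s \} \quad \mbox{ for all } s \geq 1.$$
\end{itemize}
In particular, for every sufficiently large multiple $s$ of $2r$, the truncation $\fm(S_r)/\fm(S_r)_{>s}$ is the symbol algebra of a Fano manifold of Picard number 1 with VMRT $S_r$.
\end{theorem}

\begin{example}\label{e.quartic}
The variety $S_3$ is the rational normal quartic curve in $\BP^4$. For every $k \geq 3$, we obtain a Fano manifold of Picard number 1, index 3 and dimension $3k$ with this VMRT. The distribution $D$ has rank 5. The dimensions of $D^s_x$ are
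$$5, \ 8, \ 13, \ 16, \ 21, \ 24, \ 29, \ \ldots,$$
cut off at $3k$. So the depth is about a quarter of the dimension.
\end{example}

The rank 5 in this example is the smallest possible for an irreducible VMRT.

\begin{corollary}\label{c.rank}
Consider the Fano manifolds of Picard number 1 which have a family of minimal rational curves with irreducible VMRT and ${\rm rank}\, D \leq \rho$. Their dimensions are bounded if and only if $\rho \leq 4$.
\end{corollary}

Letting $r$ vary as well, we obtain a universality statement.

\begin{corollary}\label{c.universal}
Every finite-dimensional positively graded Lie algebra is a graded subalgebra of $\symb_x(D)$ for the family of lines on some Fano manifold of Picard number 1.
\end{corollary}

Taking a zero locus in Example \ref{e.quartic}, we also get the optimal result for VMRT of dimension zero.

\begin{theorem}\label{t.three}
For every $k \geq 3$, there is a Fano manifold of dimension $3k-2$, Picard number 1 and index 2, embedded by the ample generator of its Picard group, with exactly three lines through a general point. No projective submanifold of Picard number 1 and dimension at least 2 has exactly one or exactly two lines through a general point.
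\end{theorem}

We claim no novelty for the varieties $X_A$ themselves. They are analogues of the bisymplectic Grassmannians studied by Benedetti \cite{Be}, and partial flag versions of the regular semisimple Hessenberg varieties of \cite{DPS}. Part (i) of Theorem \ref{t.main} is proved by the torus action method of those papers. What is new is the behavior of their lines. We know of no earlier Fano manifolds of Picard number 1 with unbounded depth. Recent work on homogeneous VMRT, such as \cite{Li} and the papers discussed there, concerns the case $D = TX$. We do not determine which other varieties $S$ can replace $S_r$ in Theorem \ref{t.main}.

The main point is part (iii). The distributions of \cite{Hw22} are invariant under a transitive group, which determines their brackets. We do not have such a group on $X_A$. Instead, we describe a point of $X_A$ by a skew-Hermitian polynomial matrix $h(z)$. This gives a local parametrization of $X_A$ by a group of twisted currents, which sends a left-invariant distribution to $D$. The growth of $D$ is then governed by the linear map $Z \mapsto \tr(hZ)$. The description is suggested by the relation between pencils of quadrics and vector bundles in \cite{DR}, and by the polynomial models of linear system theory \cite{Fu}.

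In Section \ref{s.current}, we compute $\fm(S_r)$. Section \ref{s.lines} treats the manifold $X_A$ and its lines. The polynomial model is developed in Section \ref{s.model}, and the results stated above are proved in Section \ref{s.proofs}.

\section{The twisted current algebra}\label{s.current}

\begin{notation}\label{n.star}
Let $K = \C(z)$. The {\em degree} of an element of $K$ is the order of its pole at $\infty$, with $\deg 0 = -\infty$. The degree of a vector or matrix over $K$ is the largest degree of its entries. Let $R \subset K$ be the local ring of functions of degree $\leq 0$. For a matrix $M$ over $K$, put
$$M^*(z) := M(-z)^T,$$
and let $M_+$ be the sum of the terms of positive degree in the Laurent expansion of $M$ at $\infty$.
\end{notation}

\begin{definition}\label{d.n}
The {\em twisted current algebra} is
$$\fn := \{ \xi \in z \, \fsl_r(\C[z]) \mid \xi^* = - \xi \},$$
graded by the powers of $z$. Thus $\fn_j = z^j W$ for odd $j$, and $\fn_j = z^j \fso_r$ for even $j$. Since $\dim W = \binom{r}{2} + r - 1$, we have $\dim \fn_{\leq s} = \ell_s$.
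\end{definition}

The proof of the next proposition adapts to the affine case the use of Serre relations in \cite{HM02}.

\begin{proposition}\label{p.serre}
The map $w \mapsto zw$ on $W$ extends to an isomorphism $\fm(S_r) \cong \fn$ of graded Lie algebras.
\end{proposition}

\begin{proof}
The affine tangent space of $S_r$ at $[vv^T]$ consists of the matrices $v u^T + u v^T$ with $u^T v = 0$. They commute with each other, because
$$(v u_1^T + u_1 v^T)(v u_2^T + u_2 v^T) = (u_1^T u_2) \, v v^T.$$
So we have an $\fso_r$-equivariant homomorphism $\fm(S_r) \to \fn$. It is surjective, as $[W,W] = \fso_r$ and $[\fso_r, W] = W$.

Let $e_1, \ldots, e_m$ be simple root vectors of $\fso_r$, generating the maximal nilpotent subalgebra $\fu$. Let $w_0 \in S_r^+$ be a lowest weight vector of the irreducible module $W$, and put $e_0 = z w_0$. Consider the affine Kac--Moody algebra obtained from the loop algebra of $\fsl_r$ twisted by the involution $\xi \mapsto -\xi^T$. By Chapter 8 of \cite{Ka}, the elements $e_0, \ldots, e_m$ are its positive Chevalley generators, and $\fu \ltimes \fn$ is its positive nilpotent subalgebra. Let $(a_{ij})$ be its Cartan matrix. By the Gabber--Kac theorem (Theorem 9.11 of \cite{Ka}), the defining relations of $\fu \ltimes \fn$ are
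$$({\rm ad}\, e_i)^{1-a_{ij}} e_j = 0 \quad \mbox{ for } i \neq j.$$

These relations hold in $\fu \ltimes \fm(S_r)$, with $w_0$ in place of $e_0$. Indeed, those which involve $e_0$ at most once are identities in $\fu$ or in $W$. The others follow from $[w_0, [e_j, w_0]] = 0$, which holds because $w_0$ and $[e_j, w_0]$ lie in $T_{[w_0]} S_r^+$.

We obtain a homomorphism $\fu \ltimes \fn \to \fu \ltimes \fm(S_r)$ which is a right inverse of the natural map. It is surjective, because $w_0$ generates the $\fu$-module $W$. Hence both maps are isomorphisms.
\end{proof}

\section{The manifold $X_A$ and its lines}\label{s.lines}

In Definition \ref{d.X}, put $\omega(u,v) := q(Au,v)$, an antisymmetric form on $V$. Let ${\rm OG}(k,V)$ be the Grassmannian of $q$-isotropic subspaces, let $\sU$ be its tautological bundle, and let $L = \det \sU^{\vee}$. Then $X_A$ is the zero locus of the section of $\wedge^2 \sU^{\vee}$ given by $\omega$. For $U \in {\rm OG}(k,V)$, the space $Q_U := U^{\perp}/U$ has dimension $r$ and inherits a nondegenerate symmetric form, which we also denote by $q$.

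\begin{proposition}\label{p.fano}
The variety $X_A$ is smooth, connected and rational, of dimension $kr$. Moreover, ${\rm Pic}(X_A) \cong H^2(X_A, \Z) \cong \Z$ and $-K_{X_A} = rL$.
\end{proposition}

\begin{proof}
Put $n = \lfloor N/2 \rfloor$, so that $n>k$. The eigenvalues of $A$ are $\pm \lambda_1, \ldots, \pm \lambda_n$ with $\lambda_i \neq 0$, together with $0$ if $N$ is odd. Let $\C^{\times}$ act on the corresponding eigenlines with weights $\pm 1, \ldots, \pm n$ and $0$. This action preserves $q$ and $\omega$. Its fixed points on ${\rm OG}(k,V)$ are the isotropic subspaces spanned by eigenvectors. They are finite in number and lie on $X_A$.

The tangent space of ${\rm OG}(k,V)$ at $U$ consists of the $\varphi \in \Hom(U, V/U)$ for which the form $q(\varphi u, u')$ on $U$ is antisymmetric. Let $U$ be a fixed point, and let $u, u' \in U$ be eigenvectors with eigenvalues $\lambda, \lambda'$. The derivative of our section along $\varphi$ takes on $(u,u')$ the value
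$$\omega(\varphi u, u') + \omega(u, \varphi u') = -(\lambda + \lambda') \, q(\varphi u, u').$$
As $U$ is isotropic, $\lambda + \lambda' \neq 0$. So the derivative is surjective, with kernel $\Hom(U, Q_U)$. The subset of $X_A$ where the derivative is not surjective is projective and $\C^{\times}$-invariant, and it has no fixed point. It is therefore empty. Thus $X_A$ is smooth of pure dimension $kr$, and adjunction gives
$$-K_{X_A} = (N-k-1)L - (k-1)L = rL.$$

By \cite{BB}, the variety $X_A$ is paved by affine spaces, one for each fixed point $U$. The dimension of this cell is the number of pairs consisting of a weight $i$ of $U$ and a weight $j$ of $Q_U$ with $j>i$. The weights of $Q_U$ form a set of $r \geq 3$ integers which is symmetric about $0$. So if $U$ has a negative weight, its cell has dimension at least 2. Otherwise, the weights of $U$ form a $k$-element subset $I \subset \{1, \ldots, n\}$, and we count the pairs $i<j \leq n$ with $i \in I$ and $j \notin I$. Exactly one subset has no such pair, and exactly one has a single pair.

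It follows that $X_A$ is connected, with $H^2(X_A, \Z) \cong \Z$. This group equals ${\rm Pic}(X_A)$, because $X_A$ is Fano. The open cell shows that $X_A$ is rational.
\end{proof}

\begin{definition}\label{d.beta}
For $U \in X_A$, we have $AU \subset U^{\perp}$, so $A$ induces a linear map $\beta_U: U \to Q_U$. Let $X_A^o \subset X_A$ be the Zariski-open subset where $\beta_U$ is surjective. Let $W(Q_U)$ be the space of traceless self-adjoint endomorphisms of $Q_U$. An isometry $Q_U \cong \C^r$ identifies it with $W$.
\end{definition}

We will see in Section \ref{s.model} that $X_A^o$ is not empty.

\begin{proposition}\label{p.lines}
For $U \in X_A^o$, the lines on $X_A$ through $U$ are parametrized by the hyperquadric of isotropic lines in $Q_U$. The linear map
$$W(Q_U) \to \Hom(U, V/U), \qquad w \mapsto w \circ \beta_U,$$
is injective, and it sends $S_r$ onto the variety of their tangent directions. In particular, the spans of these directions form a vector subbundle $D \subset T X_A^o$ with $D_U = W(Q_U) \circ \beta_U$.
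\end{proposition}

\begin{proof}
A line on ${\rm Gr}(k,V)$ through $U$ consists of the $k$-dimensional subspaces between a hyperplane $U_- \subset U$ and a subspace $U_+ = U \oplus \C v$. Their union is $U_+$. So they are all $q$-isotropic if and only if $v \in U^{\perp}$ and $q(v,v)=0$. Since $\omega$ is antisymmetric and vanishes on $U$, they are all $\omega$-isotropic if and only if $\omega(U_-, v) = 0$.

Let $\bar v \in Q_U$ be the class of $v$. The linear form $u \mapsto \omega(u,v) = q(\beta_U u, \bar v)$ on $U$ is nonzero, because $\beta_U$ is surjective. Hence $U_-$ must be its kernel, and each isotropic line $\C \bar v$ determines exactly one line on $X_A$ through $U$. Its tangent direction is spanned by the homomorphism $u \mapsto q(\beta_U u, \bar v) \bar v$, which has kernel $U_-$ and image $U_+/U$. In an orthonormal basis of $Q_U$, this is $(\bar v \bar v^T) \circ \beta_U$. Finally, $S_r$ spans $\BP W$, and $w \mapsto w \circ \beta_U$ is injective because $\beta_U$ is surjective.
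\end{proof}

\section{A polynomial model of the distribution}\label{s.model}

\begin{notation}\label{n.h}
Write $k = ar+b$ with $a \geq 1$ and $0 \leq b<r$. Put $a_i = a$ for $1 \leq i \leq r-b$, and $a_i = a+1$ for $r-b<i \leq r$. Then $\sum_i a_i = k$. Let $\sH$ be the vector space of $r \times r$ matrices $h$ over $\C[z]$ with
$$h^* = -h \quad \mbox{ and } \quad \deg h_{ij} \leq a_i + a_j + 1.$$
Then $\det h$ has degree at most $N$, and it is an even or odd function according to the parity of $N$. We call $h$ {\em regular} if $\det h$ has degree $N$ and distinct roots.
\end{notation}

\begin{lemma}\label{l.det}
Every polynomial $\chi$ of degree $N$ with $\chi(-z) = (-1)^N \chi(z)$ is the determinant of an element of $\sH$.
\end{lemma}

\begin{proof}
An even polynomial of degree $2m$ is a constant times a product of $m$ factors $c^2 - z^2$. So it equals $p^* p$ for a polynomial $p$ of degree $m$. We can therefore write $\chi = p_0 \prod_{i \leq r/2} p_i^* p_i$ with $\deg p_i = a_{2i-1} + a_{2i} + 1$. Here $p_0 = 1$ if $r$ is even, and $p_0$ is odd of degree $2a_r+1$ if $r$ is odd. Take $h$ block diagonal, with the blocks $\left(\begin{smallmatrix} 0 & p_i \\ -p_i^* & 0 \end{smallmatrix}\right)$, followed by the block $(p_0)$ if $r$ is odd.
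\end{proof}

\begin{lemma}\label{l.P}
Let $h \in \sH$ be regular, and put $\Delta = {\rm diag}(z^{a_1}, \ldots, z^{a_r})$. There exists $P_0 \in {\rm GL}_r(R)$ such that $P := P_0 \Delta^{-1}$ satisfies $P^* P = z h^{-1}$.
\end{lemma}

\begin{proof}
The matrix $M = z^{-1} \Delta^{-1} h (\Delta^*)^{-1}$ has entries in $R$, and its determinant has degree $0$. So $M \in {\rm GL}_r(R)$, and $M^* = M$. We have to solve $P_0^* P_0 = M^{-1}$.

The value of $M^{-1}$ at $\infty$ is symmetric and invertible, so a constant change of basis makes it the identity. The Gram--Schmidt process over $R$ then makes $M^{-1}$ diagonal. The diagonal entries are even functions of degree $0$. Factoring as in Lemma \ref{l.det}, we can write each of them as $p^* p$ for a unit $p \in R$.
\end{proof}

\begin{definition}\label{d.F}
For $f, f' \in K^r$, let $\langle f, f' \rangle \in \C$ be the constant term of the Laurent expansion of $f^* f'$ at $\infty$. This is a symmetric $\C$-bilinear form, and $\langle Mf, f' \rangle = \langle f, M^* f' \rangle$ for every $r \times r$ matrix $M$ over $K$. Note that
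\begin{equation}\label{e.infty}
\langle f, f' \rangle = f(\infty)^T f'(\infty) \quad \mbox{ if } \deg f \leq 0 \mbox{ and } \deg f' \leq 0.
\end{equation}
For a $\C$-subspace $F \subset K^r$, let $F^{\perp} \subset K^r$ be its orthogonal. Let $F_{<0}$ and $F_{\leq 0}$ be the subspaces of elements of $F$ of degree $<0$ and $\leq 0$, respectively.
\end{definition}

For any $B \in {\rm GL}_r(K)$, a vector $f$ is orthogonal to $B\, \C[z]^r$ exactly when the expansion of $B^* f$ has no term of degree $\leq 0$. In other words,
\begin{equation}\label{e.perp}
(B\, \C[z]^r)^{\perp} = z (B^*)^{-1} \C[z]^r.
\end{equation}

\begin{proposition}\label{p.model}
Let $h \in \sH$ be regular, choose $P$ as in Lemma \ref{l.P}, and put $F = P\, \C[z]^r$.
\begin{itemize}
\item[(i)] We have $F^{\perp} \subset F$. The space $V = F/F^{\perp}$ has dimension $N$, and $\langle \, , \rangle$ induces a nondegenerate form $q$ on it.
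\item[(ii)] Multiplication by $z$ induces an element $A \in \fso(V)$, whose eigenvalues are the roots of $\det h$.
\item[(iii)] The map $F_{\leq 0} \to V$ is injective. The image $U_h$ of $F_{<0}$ is a point of $X_A^o$, and $U_h^{\perp}$ is the image of $F_{\leq 0}$.
\end{itemize}
\end{proposition}

\begin{proof}
From $P^* P = z h^{-1}$, we get
\begin{equation}\label{e.Ph}
z (P^*)^{-1} = P h.
\end{equation}
By (\ref{e.perp}), we have $F^{\perp} = P h \, \C[z]^r \subset F$. So $V \cong \C[z]^r/h\, \C[z]^r$ as a $\C[z]$-module. Together with $z^* = -z$, this gives (i) and (ii).

If $f \in F^{\perp}$ has degree $\leq 0$, then $P^* f$ has degree $\leq 0$ and lies in $z\, \C[z]^r$. So $f=0$, which proves the injectivity in (iii). Since $P_0 \in {\rm GL}_r(R)$, we have
\begin{equation}\label{e.deg}
\deg (Py) = \max_i \, (\deg y_i - a_i) \quad \mbox{ for } y \in K^r.
\end{equation}
Hence $\dim F_{<0} = k$ and $\dim F_{\leq 0} = k+r$. The two spaces are orthogonal by (\ref{e.infty}), so $U_h$ is isotropic and $U_h^{\perp}$ is the image of $F_{\leq 0}$. The inclusion $z F_{<0} \subset F_{\leq 0}$ shows that $U_h \in X_A$.

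Let $\epsilon_1, \ldots, \epsilon_r$ be the standard basis of $\C^r$. The classes of the vectors $P z^{a_i} \epsilon_i$ span $Q_{U_h}$. They are the images under $\beta_{U_h}$ of the vectors $P z^{a_i-1} \epsilon_i$, which lie in $F_{<0}$ because $a_i \geq 1$. Thus $U_h \in X_A^o$.
\end{proof}

In the next two propositions, we keep the notation of Proposition \ref{p.model}. For any $U \in X_A$, the form $q$ identifies $V/U$ with the dual of $U^{\perp}$. So a tangent vector to ${\rm Gr}(k,V)$ at $U$ is the same as a bilinear form on $U \times U^{\perp}$.

\begin{proposition}\label{p.brackets}
For $\xi \in \fn$, let $\varphi(\xi)$ be the tangent vector at $U_h$ given by the bilinear form $(f,f') \mapsto \langle \xi f, f' \rangle$ on $F_{<0} \times F_{\leq 0}$. Then
$$D^s_{U_h} = \varphi(\fn_{\leq s}) \quad \mbox{ for all } s \geq 1.$$
\end{proposition}

\begin{proof}
The algebra $\fn$ need not preserve $F$, so we first enlarge $F$. Choose a nonzero even polynomial $p$ such that $pP$ has polynomial entries, and put $\widetilde F = p^{-1} \C[z]^r$. By (\ref{e.perp}),
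$$\widetilde F^{\perp} = zp\, \C[z]^r \ \subset \ F^{\perp} \ \subset \ F \ \subset \ \widetilde F.$$
The space $\widetilde V = \widetilde F/\widetilde F^{\perp}$ has dimension $r(2 \deg p+1)$ and a nondegenerate symmetric form. The space $\widetilde F_{\leq 0}$ embeds in $\widetilde V$. Put $\widetilde U = \widetilde F_{<0} \subset \widetilde V$. By (\ref{e.infty}) and a count of dimensions, $\widetilde U^{\perp} = \widetilde F_{\leq 0}$.

The subspace $I = F^{\perp}/\widetilde F^{\perp}$ of $\widetilde V$ is isotropic and stable under $z$. Applying (\ref{e.perp}) twice gives $I^{\perp} = F/\widetilde F^{\perp}$, so $I^{\perp}/I = V$. Moreover, $\widetilde U^{\perp} \cap I = 0$ by Proposition \ref{p.model} (iii).

Now $\fn$ acts on $\widetilde V$ by skew-adjoint operators which commute with $z$. Let $G \subset {\rm SO}(\widetilde V)$ be the connected complex Lie subgroup whose Lie algebra is the image of $\fn$. For $g$ near the identity $1 \in G$, we have
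$$g \widetilde U^{\perp} \cap I = 0, \quad \mbox{ or equivalently } \quad g \widetilde U + I^{\perp} = \widetilde V.$$
So the subspaces $g \widetilde U \cap I^{\perp}$ and $g \widetilde U^{\perp} \cap I^{\perp}$ have the constant dimensions $k$ and $k+r$. They depend holomorphically on $g$ and embed in $V$. Let $\Phi(g) \subset V$ be the image of the first. Then $\Phi(g)^{\perp}$ is the image of the second. Since $z g \widetilde U = g z \widetilde U \subset g \widetilde U^{\perp}$, we have $\Phi(g) \in X_A$. As $\Phi(1) = U_h$, we obtain a holomorphic map $\Phi$ from a neighborhood of $1$ in $G$ to $X_A^o$.

Let us differentiate $\Phi$ along the curve $g \exp(t \xi)$, for $\xi \in \fn$. Take $gf \in g \widetilde U \cap I^{\perp}$ and $gf' \in g \widetilde U^{\perp} \cap I^{\perp}$. Extend $f$ to a holomorphic curve $f_t \in \widetilde U$ with $g \exp(t \xi) f_t \in I^{\perp}$. The derivative of $f_t$ lies in $\widetilde U$, hence is orthogonal to $f'$. So the tangent vector of $\Phi(g \exp(t \xi))$ at $t=0$ is the bilinear form
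\begin{equation}\label{e.dPhi}
(gf, gf') \ \mapsto \ \langle \xi f, f' \rangle.
\end{equation}
For $g=1$, this is $\varphi(\xi)$.

By (\ref{e.infty}), the map $gf' \mapsto f'(\infty)$ induces an isometry $Q_{\Phi(g)} \cong \C^r$. Under this isometry, $\beta_{\Phi(g)}$ sends $gf$ to $(zf)(\infty)$. For $\xi = zw$ with $w \in W$, formula (\ref{e.dPhi}) becomes
$$(gf, gf') \ \mapsto \ \big( w \, (zf)(\infty) \big)^T f'(\infty).$$
This is the tangent vector $w \circ \beta_{\Phi(g)}$. Let $\sW \subset TG$ be the left-invariant distribution given by the image of $\fn_1$. By Proposition \ref{p.lines}, we conclude that ${\rm d}_g \Phi$ maps $\sW_g$ isomorphically onto $D_{\Phi(g)}$ for every $g$ near $1$.

Consequently, a local frame of $D$ lifts to a $\Phi$-related local frame of $\sW$. The iterated brackets of the two frames are again $\Phi$-related, so $D^s_{U_h} = {\rm d}_1 \Phi (\sW^s_1)$. Since $\fn_1$ generates $\fn$, the space $\sW^s_1$ is the image of $\fn_{\leq s}$ in $T_1 G$. This proves the proposition.
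\end{proof}

\begin{definition}\label{d.tau}
For $s \geq 1$, let $\sE_s$ be the vector space of $r \times r$ matrices $Z$ over $\C[z]$ with
$$Z^* = Z \quad \mbox{ and } \quad \deg Z_{ij} \leq s-1-a_i-a_j.$$
For $h \in \sH$, define
$$\tau_{h,s}(Z) := \tr(hZ).$$
This is a linear map from $\sE_s$ to the space of odd polynomials of degree $\leq s$. The latter has dimension $\lceil s/2 \rceil$.
\end{definition}

\begin{proposition}\label{p.kernel}
The kernel of $\varphi$ on $\fn_{\leq s}$ is isomorphic to $\Ker(\tau_{h,s})$.
\end{proposition}

\begin{proof}
For $\xi \in \fn_{\leq s}$, put $\Xi = P^* \xi P$. Then $\Xi^* = -\Xi$ and $\deg \Xi_{ij} \leq s - a_i - a_j$. Hence $\Xi_+ = z Z(\xi)$ for an element $Z(\xi) \in \sE_s$.

By (\ref{e.deg}), the vectors $P z^l \epsilon_i$ with $0 \leq l \leq a_i$ form a basis of $F_{\leq 0}$, and the vectors $P z^m \epsilon_j$ with $0 \leq m<a_j$ form a basis of $F_{<0}$. Up to sign, $\langle \xi P z^m \epsilon_j, P z^l \epsilon_i \rangle$ is the coefficient of $z^{-l-m}$ in $\Xi_{ij}$. The sum $l+m$ takes all values from $0$ to $a_i+a_j-1$. Thus $\varphi(\xi) = 0$ if and only if
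$$\deg (\Xi - \Xi_+)_{ij} \leq -a_i-a_j \quad \mbox{ for all } i,j.$$

For $Z \in \sE_s$, put
$$\zeta(Z) := (P^*)^{-1} z Z P^{-1} = P h Z P^{-1},$$
where the equality comes from (\ref{e.Ph}). We have
$$\zeta(Z)^* = -\zeta(Z), \qquad \deg \zeta(Z) \leq s, \qquad \tr \zeta(Z) = \tau_{h,s}(Z).$$
Since $P = P_0 \Delta^{-1}$ with $P_0 \in {\rm GL}_r(R)$, a matrix $\eta$ has degree $\leq 0$ exactly when $\deg (P^* \eta P)_{ij} \leq -a_i-a_j$ for all $i,j$. Apply this to $\eta = \xi - \zeta(Z)$, for which $P^* \eta P = \Xi - zZ$. We find that
$$\xi = \zeta(Z)_+ \quad \Longleftrightarrow \quad Z = Z(\xi) \ \mbox{ and } \ \varphi(\xi) = 0.$$

It remains to decide when $\zeta(Z)_+$ belongs to $\fn_{\leq s}$. The only condition is that its trace vanish. As $\tau_{h,s}(Z)$ is an odd polynomial, this trace is $\tau_{h,s}(Z)_+ = \tau_{h,s}(Z)$. Hence $Z \mapsto \zeta(Z)_+$ is an isomorphism from $\Ker(\tau_{h,s})$ to the kernel of $\varphi$ on $\fn_{\leq s}$, with inverse $\xi \mapsto Z(\xi)$.
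\end{proof}

\begin{lemma}\label{l.rank}
Fix $s \geq 1$. For general $h \in \sH$, the map $\tau_{h,s}$ is injective or surjective.
\end{lemma}

\begin{proof}
The condition is Zariski-open, so it suffices to find one such $h$, not necessarily regular. We may assume that $\sE_s \neq 0$. Then $s \geq 2a+1$, and $t := \lceil s/2 \rceil - 1$ satisfies $a \leq t \leq (s-1)/2$. Dividing by $z$, we identify the target of $\tau_{h,s}$ with the polynomials of degree $\leq t$ in $x = z^2$. We have
$$\tr(hZ) = \sum_i h_{ii} Z_{ii} + 2 \sum_{i<j} (\mbox{odd part of } h_{ij} Z_{ji}).$$
Split the entries of $h$ and $Z$ into even and odd parts. Then $\tau_{h,s}$ takes the form
$$(y_\nu) \ \mapsto \ \sum_\nu p_\nu(x) \, y_\nu(x),$$
where $y_\nu$ runs over the polynomials of degree $<m_\nu$. The $p_\nu$ are polynomials of degree $\leq d_\nu$, which can be prescribed arbitrarily by the choice of $h$. The pairs $(d_\nu, m_\nu)$ are $(a_i, \, t+1-a_i)$ for each $i$, and
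$$\Big( \Big\lceil \frac{c}{2} \Big\rceil, \Big\lfloor \frac{s-c}{2} \Big\rfloor \Big) \quad \mbox{ and } \quad \Big( \Big\lfloor \frac{c}{2} \Big\rfloor, \Big\lceil \frac{s-c}{2} \Big\rceil \Big)$$
for each $i<j$, where $c = a_i+a_j$. In all cases, $d_\nu + m_\nu \geq t$.

Discard the indices with $m_\nu \leq 0$. Number the others $\nu = 0, 1, \ldots, n$, so that $(d_0, m_0) = (a, t+1-a)$. Put $p_\nu = x^{e_\nu}$, where
$$e_0 = a \quad \mbox{ and } \quad e_\nu = \min \{ d_\nu, \ m_1 + \cdots + m_{\nu-1} \} \ \mbox{ for } \nu \geq 1.$$
The $\nu$-th summand is mapped isomorphically onto the span of the monomials with exponents in $J_\nu = [e_\nu, e_\nu + m_\nu - 1]$. In particular, $J_0 = [a,t]$.

Suppose that $m_1 + \cdots + m_n \leq a$. Then $m_1 + \cdots + m_{\nu-1} \leq t - m_\nu \leq d_\nu$. So $J_1, \ldots, J_n$ are consecutive disjoint intervals in $[0,a-1]$, and $\tau_{h,s}$ is injective.

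Suppose that $m_1 + \cdots + m_n > a$. The union $J_1 \cup \cdots \cup J_n$ contains an interval starting at $0$ and ending either at $m_1 + \cdots + m_n - 1$, or at $d_\nu + m_\nu - 1 \geq t-1$ for the first $\nu \geq 1$ with $e_\nu = d_\nu$. So it contains $[0,a-1]$, and $\tau_{h,s}$ is surjective.
\end{proof}

\section{The growth of $D$ and the proof of Theorems \ref{t.main} and \ref{t.three}}\label{s.proofs}

\begin{proof}[Proof of Theorem \ref{t.main}]
An element of $\fso(V)$ with distinct eigenvalues is determined, up to an isometry, by its characteristic polynomial. By Lemma \ref{l.det}, every triple $(V,q,A)$ in Definition \ref{d.X} therefore arises from a regular $h \in \sH$ as in Proposition \ref{p.model}. In particular, $X_A^o$ is not empty.

By Proposition \ref{p.lines}, the manifold $X_A$ contains lines. So $L$ generates its Picard group, and (i) follows from Proposition \ref{p.fano}. The lines meeting $X_A^o$ form an open subset of the projective scheme of lines on $X_A$. This subset is irreducible, being the image of a bundle of smooth quadrics of positive dimension over $X_A^o$. Its closure gives a family of minimal rational curves, and (ii) follows from Proposition \ref{p.lines}.

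To prove (iii), fix $s_0$ with $\ell_{s_0} \geq kr$. Call $h \in \sH$ {\em good} if it is regular and $\tau_{h,s}$ has maximal rank for all $s \leq s_0$. By Lemmas \ref{l.det} and \ref{l.rank}, the good elements form a dense Zariski-open subset of $\sH$. By Lemma \ref{l.det}, the characteristic polynomial of a general $A$ is proportional to the determinant of a good element. So we may assume that $(V,q,A)$ arises from a good $h$. Propositions \ref{p.brackets} and \ref{p.kernel} give
\begin{equation}\label{e.dim}
\dim D^s_{U_h} = \ell_s - \max \{ 0, \ \dim \sE_s - \lceil s/2 \rceil \} \quad \mbox{ for } s \leq s_0.
\end{equation}
Counting coefficients, we find
$$\dim \sE_s = \sum_{i<j} \max \{ 0, s-a_i-a_j \} + \sum_i \max \{ 0, \lceil s/2 \rceil - a_i \}.$$
The hypothesis on $k$ says that $a \geq \binom{r-1}{2}$. There are two cases.

First suppose that $s \geq 2a+2$, or that $s = 2a+1$ and $b \leq 1$. Then the numbers $s-a_i-a_j$ for $i<j$ and $\lceil s/2 \rceil - a_i$ are all nonnegative. So
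$$\dim \sE_s = \binom{r}{2} s - (r-1)k + r \lceil s/2 \rceil - k = \ell_s - kr + \lceil s/2 \rceil,$$
and (\ref{e.dim}) equals $\min \{ kr, \ell_s \}$.

Otherwise, either $s \leq 2a$ and $\sE_s = 0$, or $s = 2a+1$ with $b \geq 2$ and
$$\dim \sE_s = \binom{r-b+1}{2} \leq \binom{r-1}{2} \leq a < \lceil s/2 \rceil.$$
Then (\ref{e.dim}) equals $\ell_s$. This forces $\ell_s \leq \dim X_A = kr$.

Thus $\dim D^s_{U_h} = \min \{ kr, \ell_s \}$ for $s \leq s_0$, and hence for all $s$. By lower semicontinuity, $\dim D^s_x \geq \min \{ kr, \ell_s \}$ at a general point $x$. The opposite inequality is (\ref{e.bound}), in view of Proposition \ref{p.serre}. This proves (iii).

Finally, if $s = 2rm$, then $\ell_s = rm(r^2-1)$. Taking $k = m(r^2-1)$ with $m$ large, we obtain $\symb_x(D) \cong \fm(S_r)/\fm(S_r)_{>s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.rank}]
For $\rho \geq 5$, the dimension is unbounded by Example \ref{e.quartic}. By Theorem \ref{t.HM}, it remains to show that $\dim \fm(S) \leq 5$ when $S$ is irreducible and spans $\BP W'$ with $\dim W' \leq 4$.

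The dual of $\fm(S)_2$ is the space of 2-forms on $W'$ which vanish on the affine tangent spaces of $S$. It contains no nonzero decomposable form $f \wedge g$. Otherwise $f/g$ would be constant on $S$, and $S$ would lie in a hyperplane. So $\fm(S)_2 = 0$ if $\dim W' \leq 3$.

If $\dim W' = 4$, every pencil of 2-forms contains a decomposable one. So either $\fm(S)_2 = 0$, or it has dimension 1 and the bracket on $W'$ is a symplectic form. In the second case, given $w \in W'$, we can choose $u,v$ commuting with $w$ such that $[u,v] \neq 0$. The Jacobi identity gives $[w,[u,v]] = 0$. Hence $\fm(S)_3 = 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.universal}]
Let $\fa = \fa_1 \oplus \cdots \oplus \fa_s$ be the given algebra. By Ado's theorem, it has a faithful representation $\theta$ by nilpotent $m \times m$ matrices, and we may take $m \geq 2$. Put $r = 2m$. Identify $\C^r$ isometrically with $\C^m \oplus \C^m$, where the two summands are isotropic and dual to each other. The map
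$$y \in \fa_j \ \mapsto \ z^j \begin{pmatrix} \theta(y) & 0 \\ 0 & (-1)^{j+1} \theta(y)^T \end{pmatrix}$$
is an injective graded homomorphism $\fa \to \fn$ with image in $\fn_{\leq s}$. Choose $k$ in Theorem \ref{t.main} (iii) with $kr \geq \ell_s$. Then $\fn \to \symb_x(D)$ is injective on $\fn_{\leq s}$, so it embeds $\fa$.
\end{proof}

For Theorem \ref{t.three}, we use two standard facts from Section II.3 of \cite{Ko}. All lines through a general point of a projective submanifold are free, and a general deformation of a free line avoids any given subset of codimension 2. We also use Sommese's Lefschetz theorem (Proposition 1.16 of \cite{So}). Let $E$ be a globally generated bundle on a projective manifold $X$. Suppose that the morphism defined by its sections on the bundle of rank one quotients of $E$ has fibers of dimension $\leq k$. Then for the zero locus $Y$ of a section, $H^i(X,\Z) \to H^i(Y,\Z)$ is bijective for $i < \dim X - {\rm rank}\, E - k$.

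\begin{proof}[Proof of Theorem \ref{t.three}]
Take $r=3$ and $X = X_A$. Let $\pi: \sP \to X$ be the conic bundle of isotropic lines in the spaces $Q_U$. Equivalently, $\sP$ is the variety of pairs $U \subset U_+$, where $U \in X$ and $U_+$ is a point of the spinor variety ${\rm OG}(k+1,V)$. The projection $\sigma: \sP \to {\rm OG}(k+1,V)$ has fibers of dimension $\leq k$.

The Pl\"ucker bundle of the spinor variety has a very ample square root. Let $H$ be its pull-back to $\sP$. Then $2H = \pi^* L + \eta$, where $\eta$ is the dual of the line bundle with fibers $U_+/U$. So $H$ has degree 1 on the fibers of $\pi$. Thus $E = \pi_* H$ is a globally generated bundle of rank 2, and $\sP$ is its bundle of rank one quotients. By adjunction, $K_{\sP/X} = -\eta$. Comparing with $K_{\sP/X} = -2H + \pi^* \det E$, we get $\det E = L$.

Let $Y$ be the zero locus of a general section $\psi$ of $E$. By Sommese's theorem, $H^i(X,\Z) \cong H^i(Y,\Z)$ for $i < 2k-2$, and in particular for $i \leq 2$. So $Y$ is a nonempty connected submanifold of dimension $3k-2$, with $-K_Y = 2L$ and ${\rm Pic}(Y) = \Z L$.

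As $E$ is globally generated, a general point $U \in Y$ is a general point of $X$. By Proposition \ref{p.lines}, the lines on $X$ through $U$ are parametrized by the conic $\sP_U$. Let $C$ be the line corresponding to $U_+$. The section $U' \mapsto (U', U_+)$ of $\sP$ over $C$ is contracted by $\sigma$. It gives an exact sequence
$$0 \to \sO_C(1) \to E|_C \to \sO_C \to 0.$$
Hence the sections of $E|_C$ vanishing at $U$ form a space of dimension 1. Taking the derivative at $U$ identifies this space with
$$(T_U C)^{\vee} \otimes \Ker(E_U \to H_{(U,U_+)}).$$
As $U_+$ moves in $\sP_U \cong \BP^1$, the two factors form line bundles of degrees $4$ and $-1$. So the scheme of lines on $Y$ through $U$ is the zero scheme of a section of $\sO_{\BP^1}(3)$, induced by $\psi$. These lines are free and have anticanonical degree 2 on $Y$, so their normal bundles in $Y$ are trivial. The scheme is therefore finite and reduced. It consists of three points.

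For the last statement, let $Y$ be any projective submanifold of Picard number 1 and dimension $\geq 2$ with a finite nonzero number of lines through a general point. Then $Y$ is Fano, hence simply connected. Take a complete irreducible covering family of lines, and let $\mu$ be the evaluation morphism from the normalization of its universal family to $Y$. It is generically finite. It is also \'etale along a general member $C$ of the family, since $C$ has trivial normal bundle. It suffices to show that $\deg \mu \geq 3$.

If $\deg \mu = 1$, then $\mu$ is an isomorphism over a neighborhood of $C$, by Zariski's Main Theorem. The lines parametrized by a general very ample divisor in the family then sweep out a divisor of $Y$ disjoint from $C$. This is impossible when the Picard number is 1.

So $\deg \mu \geq 2$. Since $Y$ is simply connected, the finite part of the Stein factorization of $\mu$ is branched along a nonempty divisor $B \subset Y$. Outside a subset of codimension 2 in $Y$, the morphism $\mu$ is finite and flat. A general member $C$ avoids this subset and meets the ample divisor $B$. The fiber of $\mu$ over a point of $C \cap B$ contains a ramification point, as well as the \'etale point given by $C$. Hence $\deg \mu \geq 3$.
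\end{proof}

\end{document}
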